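# A counting proof of Erdős–Ko–Rado stability in all finite circle geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adriaensen proved that in each known circle geometry of order $q$, an intersecting family of at least $q^2/\sqrt2+2\sqrt2\,q+8$ circles has a common point or nucleus. We give a short proof by double counting and the Cauchy–Schwarz inequality. It uses no eigenvalues, characters or coordinates, and it applies to every finite circle geometry. We also recover the classification of the largest intersecting families, and improve the constant $1/\sqrt2$ to the optimal $1/2$.

## 1. Introduction

A *circle geometry* is a Möbius, Laguerre or Minkowski plane. A family of circles is *intersecting* if any two of its members meet. A *star* is the set of all circles through a point or, in a Laguerre plane of even order, through a nucleus.

**Previous results.** Meagher and Spiga [10] showed that the largest intersecting families in $\mathrm{PGL}(2,q)$, that is, in the ovoidal Minkowski plane, are stars. Adriaensen [1] treated Möbius planes of even order and ovoidal Laguerre planes. In [2] he proved two theorems for all *known* finite circle geometries:

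* every intersecting family of size at least $q^2/\sqrt2+2\sqrt2\,q+8$ lies in a star;
* for $q\ge3$ the largest intersecting families are stars, except in the Möbius plane of order 3.

His proof uses several association schemes, the character table of $\mathrm{PGL}(2,q)$, published eigenvalue tables and two expander mixing lemmas. He asked whether the result follows from the axioms alone, and whether $1/\sqrt2$ can be lowered to $1/2$.

Aguglia, Csajbók and Weiner [4] gave a different argument for quadratic polynomials, with the weaker threshold $(1-o(1))q^2$. Adriaensen [3] extended the spectral method to polynomials of higher degree, again with constant $1/\sqrt2$. I know of no earlier proof of the full stability theorem other than that of [2].

**What is new.** The main contribution is an elementary proof of the following theorem.

**Theorem 1.** *In any finite circle geometry of order $q$, every intersecting family of at least $(q+2)^2/\sqrt2+5$ circles lies in a star.*

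The threshold equals $q^2/\sqrt2+2\sqrt2\,q+7.82\ldots$, so this contains the stability theorem of [2] for every $q$. The complete proof is in Sections 2 and 3. Its only inputs are the basic properties of circle geometries and Qvist's elementary theorem on the tangents of an oval.

We keep the idea from [2] that a point lies on either few or many members of the family. The main simplification concerns tangent pairs. They lower the point degrees, and [2] uses the spectrum of the tangency graph to show that they are rare. We do not need to bound their number, because they also strengthen the "few or many" inequality by enough to make up the loss.

The same lemmas give two further results. Neither is used in the proof of Theorem 1.

**Theorem 2.** *In any finite circle geometry of order $q$, every intersecting family of at least $\frac12(q+\sqrt q+7)^2$ circles lies in a star. The constant $\frac12$ is best possible.*

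**Theorem 3.** *In any finite circle geometry of order $q\ge3$, other than the Möbius plane of order 3, the largest intersecting families are exactly the stars.*

## 2. Circle geometries

A circle geometry consists of points, circles, and $\rho\in\{0,1,2\}$ partitions of the points into *generators*. Points on a common generator are *parallel*. The axioms are:

* Three pairwise non-parallel points lie on a unique circle.
* If $A$ is a circle and $Q\in A$, $R\notin A$ are non-parallel, then a unique circle through $R$ meets $A$ exactly in $Q$.
* Each generator meets each circle, and each generator of the other partition, exactly once.
* Circles have at least three points, and some circle misses some point.

The values $\rho=0,1,2$ give Möbius, Laguerre and Minkowski planes. Two distinct circles are *disjoint*, *tangent* or *secant* according as they share 0, 1 or 2 points.

A finite circle geometry has an order $q\ge2$. Put
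$$m=q+1-\rho,\qquad n=2q-1-m=q-2+\rho .$$
We use the following standard facts (see [5] or [2, §2.1]).

* There are $q^2(q-1)+qm$ circles, each with $q+1$ points. A point lies on $qm$ circles, and two non-parallel points lie on $m$ circles.
* The points not parallel to a point $Q$ form an affine plane of order $q$, the *residue* at $Q$. Its lines come from the circles through $Q$, in $m$ directions, and from the generators missing $Q$, in the other $\rho$ directions.

So the circles through $Q$ split into $m$ *pencils*, each consisting of $q$ mutually tangent circles.

An *oval* in a projective plane of order $q$ is a set of $q+1$ points, no three collinear. **Qvist's theorem** [11] says that for odd $q$ no point lies on more than two tangents of an oval, and that for even $q$ the tangents are exactly the lines through one point.

Call the geometry *special* if it is a Laguerre plane of even order.

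**Lemma 1.** *Let $Q$ be a point not on a circle $A$. For a pencil at $Q$, let $\tau$ be the number of its members tangent to $A$.*

(a) *Exactly $(m+\tau)/2$ members of the pencil meet $A$. In total, exactly $m(m+1)/2$ circles through $Q$ meet $A$.*

(b) *If the geometry is special, then $\tau\in\{0,q\}$. Otherwise $\tau\le2$.*

*Proof.* (a) The circle $A$ has $m$ points in the residue at $Q$, and each lies on one member of the pencil. This gives the first count. Each of these points is the point of contact of exactly one tangent circle through $Q$. So the values of $\tau$ for the $m$ pencils sum to $m$, which gives the second count.

(b) These $m$ points, with the $\rho$ points at infinity of the generators, form an oval in the projective closure of the residue. The line at infinity is a tangent exactly when $\rho=1$. Apply Qvist's theorem at the point at infinity of the pencil. ∎

**Nuclei.** In a special geometry, "equal or tangent" is an equivalence relation. Indeed, let $A$ and $C$ be tangent to $B$, with $B\cap C=\{Q\}$. If $Q\in A$, all three circles lie in one pencil. If $Q\notin A$, Lemma 1(b) shows that $C$ is tangent to $A$. Each class has $1+(q+1)(q-1)=qm$ members.

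For each class we add a new point, its *nucleus*, to all circles of the class. In an ovoidal Laguerre plane these are the usual nuclei, since two circles are tangent exactly when their planes meet the nucleus line of the cone in the same point. Adding nuclei does not change which circles meet, and afterwards any two distinct circles that meet share exactly two points.

From now on "point" includes nuclei, and the original points are called *ordinary*. The words tangent, secant and pencil keep their original meaning. Every point is missed by $q^2(q-1)$ circles. Every circle has $k$ points, where $k=q+2$ in the special case and $k=q+1$ otherwise.

The *degree* of a point in a family is the number of members containing it. If an intersecting family does not lie in a star, then
$$\text{every point has degree at most } m(m+1)/2. \tag{1}$$
Indeed, some member $A$ misses the point. For an ordinary point, apply Lemma 1(a). For a nucleus, the members through it meet $A$ in distinct pairs of ordinary points, and $\binom{q+1}2=m(m+1)/2$.

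## 3. Proof of Theorem 1

Let $D(A)$ be the set of circles disjoint from $A$. There are $q^2-1$ circles tangent to $A$ and $\binom{q+1}2(m-1)$ secant to it. Subtracting these and $A$ from the total gives
$$|D(A)|=\delta:=nq(q-1)/2 .$$
Put $\varepsilon=-1$ in the special case and $\varepsilon=1$ otherwise, and let
$$h=n(m+1)-\varepsilon=2nq-n^2-\varepsilon .$$

**Lemma 2.** *If distinct circles $A,B$ share $j\ge1$ points, nuclei included, then*
$$4\,|D(A)\setminus D(B)|\ge h\,(q+1-j).$$

*Proof.* Let $Q$ be an ordinary point of $B\setminus A$. Let $\tau_Q$ be the number of circles tangent to $A$ in the pencil of $B$ at $Q$. By Lemma 1(a), $D(A)$ contains $mn/2$ circles through $Q$, and $(n+1-\tau_Q)/2$ of them lie in this pencil.

Add these two numbers and sum over $Q$. Every member of $D(A)\setminus D(B)$ is counted exactly twice, whether it is secant or tangent to $B$. Hence
$$4\,|D(A)\setminus D(B)|=\sum_Q\bigl(n(m+1)+1-\tau_Q\bigr). \tag{2}$$

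In the non-special case there are $q+1-j$ terms, each at least $h$. In the special case $j=2$ and $h=q^2$. By Lemma 1(b), the sum then has $q-1$ terms equal to $q^2$ if $A,B$ are secant, and $q$ terms equal to $q^2-q$ if they are tangent. Both totals equal $h(q-1)$. ∎

Now let $\mathcal F$ be an intersecting family of size $f$, and let $P$ be a point of positive degree. Let $S$ be the set of members through $P$, and put $s=|S|$ and $t=f-s$. Define $\sigma$ by
$$s\sigma=\#\{(A,B)\in S^2:\ A=B\ \text{ or }\ A\cap B=\{P\}\}.$$
In the special case $\sigma=1$. Otherwise $s\sigma=\sum s_i^2$, where $s_1,\dots,s_m$ count the members of $S$ in the pencils at $P$, and so $\sigma\ge s/m$. In both cases $1\le\sigma\le q$.

**Lemma 3.** *Some point satisfies $s+\sigma\ge2+2(f-1)/k$.*

*Proof.* In $\sum_P(s^2+s\sigma)$, each ordered pair of distinct members is counted exactly twice, whether they share one point or two. Each pair $(A,A)$ is counted $2k$ times. So $\sum_P s(s+\sigma)=2f(f-1)+2kf$, while $\sum_P s=kf$. ∎

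**Lemma 4.** *If $q\ge4$, every point of positive degree satisfies*
$$s(t-2m)\le m^2(q-\sigma) \tag{3}$$
*and*
$$s(t-m)\le qm^2. \tag{4}$$

*Proof.* We apply the argument of the Johnson bound [8] to the sets $D(A)$ with $A\in S$. Let $y(C)$ be the number of members of $S$ disjoint from a circle $C$. Then $\sum_C y(C)=s\delta$. Also $y$ vanishes outside the $u=q^2(q-1)-t$ circles that miss $P$ and are not in $\mathcal F$. In particular $u>0$. Lemma 2 and Cauchy–Schwarz give
$$hs\bigl((q-1)s-q+\sigma\bigr)\le4\sum_{A,B\in S}|D(A)\setminus D(B)|=4\sum_C y(C)\bigl(s-y(C)\bigr)\le4s^2\Bigl(\delta-\frac{\delta^2}u\Bigr). \tag{5}$$
Since $4\delta=(q-1)(h+n^2+\varepsilon)$ and $4\delta^2=(q-1)n^2(u+t)$, this rearranges to
$$s(q-1)\Bigl(\frac{n^2t}{u}-\varepsilon\Bigr)\le h(q-\sigma). \tag{6}$$

It remains to simplify (6). We have $t/u\ge(t-q+1)/(q-1)^3$, which after clearing denominators reads $(t-q(q-1))^2\ge0$. With $\omega=(q-1)^2/n^2$ we obtain
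$$s\bigl(t-(q-1)(1+\varepsilon\omega)\bigr)\le h\omega\,(q-\sigma). \tag{7}$$
So (3) follows once $h\omega\le m^2$ and $(q-1)(1+\omega)\le2m$. For $\rho\ge1$ these hold because $h\le q^2$, $q^2\omega=m^2$ and $\omega\le1$. For $\rho=0$ they reduce to $(q-3)^2\ge0$ and $2q^2-11q+13\ge0$, which hold for $q\ge4$.

In the non-special case, (4) follows from (3) and $\sigma\ge s/m$. In the special case (7) reads $st\le q^2(q-1)$, which implies (4). ∎

**Proof of Theorem 1.** Put $p=q+2$. Suppose that $f\ge p^2/\sqrt2+5$ and that $\mathcal F$ does not lie in a star.

For $q=2$ there are at most 10 circles. For $q=3$ there are at most 30, and the disjointness graph is regular of positive degree, so $f\le15$. Both bounds are below the threshold, so $q\ge4$.

Set
$$x=\sqrt2\,p,\qquad w=p^2/\sqrt2+5-x-2(p-1).$$
Comparing coefficients gives
$$xw=p^3-(2+2\sqrt2)p^2+7\sqrt2\,p>p^3-5p^2+7p-3=(p-1)^2(p-3). \tag{8}$$
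In particular $w>0$. Also $w\le(p-1)^2$, because $x\ge6$.

Take the point given by Lemma 3. It satisfies $s+\sigma-1\ge x$. Since $m\le p-1$, (1) gives $s\le p(p-1)/2$.

*Case $s\le x$.* Here $t-2m\ge w$, so (3) gives $sw\le(p-1)^2(q-\sigma)$. Adding $(\sigma-1)w\le(p-1)^2(\sigma-1)$ yields
$$xw\le(s+\sigma-1)w\le(p-1)^2(q-1),$$
contrary to (8).

*Case $x<s\le p(p-1)/2$.* By (4), the concave function $\phi(z)=z(f-p+1-z)$ satisfies $\phi(s)\le(p-1)^2(p-2)$. But $\phi$ exceeds this value at both ends of the interval. At the left end, (8) gives
$$\phi(x)\ge xw+x(p-1)>(p-1)^2(p-2).$$
At $z=p(p-1)/2$ we have $f-p+1-z>p^2/5-p/2+6>2(p-2)$, so $\phi(z)>p(p-1)(p-2)$. This contradiction proves the theorem. ∎

## 4. The optimal constant: proof of Theorem 2

For sharpness we use the Hilton–Milner type family from [2]. Take a circle $A$, together with all circles that meet $A$ and pass through a fixed ordinary point outside $A$. This family is intersecting, lies in no star, and has $m(m+1)/2+1=\frac12q^2+O(q)$ members.

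Now suppose that $f\ge\frac12(q+\sqrt q+7)^2$ and that $\mathcal F$ lies in no star. Then $f>30$, so $q\ge4$. Also $f>q^2/2+6q$. The concave function $z(f-q-1-z)$ therefore exceeds $q(q+1)^2$ at both $z=3q$ and $z=(q+1)(q+2)/2$. By (1) and (4), every degree $s_P$ is less than $3q$.

The next step is an averaged form of Deza's degree inequality for equidistant families [7]. Let $e$ be the number of ordered pairs of members sharing exactly one point. Let $N$ be the incidence matrix of points against members, $J$ the $f\times f$ all-one matrix, and $\Pi=I-J/f$. Put $M=N\Pi$.

The diagonal entries of $MM^{\mathsf T}$ are $s_P(1-s_P/f)$. Since $\Pi$ is an orthogonal projection with $\Pi J=0$, the Frobenius norm satisfies
$$\sum_P s_P^2\Bigl(1-\frac{s_P}f\Bigr)^2\le\|MM^{\mathsf T}\|^2=\|M^{\mathsf T}M\|^2\le\|N^{\mathsf T}N-2J\|^2=f(k-2)^2+e .$$
We also have $\sum_P s_P^2=\sum_{A,B\in\mathcal F}|A\cap B|\ge2f^2-e$ and $(1-s_P/f)^2\ge1-6q/f>0$. Hence $2f^2-e-12qf\le fq^2+e$, that is,
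$$f\le q^2/2+6q+e/f. \tag{9}$$

In the special case $e=0$. Otherwise two distinct members $A,B$ have at most $2q-2$ common tangent circles, by Lemma 1(b):

* If $A,B$ are secant, at most two common tangents touch $B$ at each of the $q-1$ points of $B\setminus A$, and none touches it at a common point.
* If $A,B$ are tangent, $q-2$ common tangents touch $B$ at the common point, and at most one touches it at each of its other $q$ points.

Count paths of length two in the tangency graph on $\mathcal F$, as in [9]. Its average degree $d=e/f$ satisfies $d(d-1)\le2qf$, so $d\le1+\sqrt{2qf}$. Now (9) gives
$$\bigl(\sqrt f-\sqrt{q/2}\bigr)^2\le\tfrac12(q^2+13q+2)<\tfrac12(q+7)^2,$$
contrary to the assumption on $f$. ∎

This does not determine the exact size of the largest intersecting family that lies in no star.

## 5. The largest families: proof of Theorem 3

Stars have $qm$ members. Suppose that an intersecting family of size at least $qm$ lies in no star. Pass to a subfamily $\mathcal F$ of size $f=qm$, which still satisfies (1). Take the point $P$ given by Lemma 3.

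In the special case, Lemma 3 gives $s>2q-3$, and (1) gives $t\ge q(q-1)/2\ge2q-2$. Hence $st\ge(2q-2)(q^2-2q+2)>q^2(q-1)$, contrary to (7). So the geometry is not special, and
$$s+\sigma\ge\mu:=\frac{2q(m+1)}{q+1}=x+\frac xm,\qquad\text{where now } x=\frac{2qm}{q+1}.$$

**The general case.** Let $\psi(z)=z(qm-m-z)$. If $s>x$, then $\psi(s)\le qm^2$ by (4). If $s\le x$, put $w=qm-2m-x$, so that $w\le m^2$. Then (3) gives
$$xw\le m^2(q-\sigma)+m^2(x-s)\le qm^2-mx,$$
so $\psi(x)\le qm^2$. On the other hand,
$$\frac{\psi(x)}{m^2}=\frac{2q(q^2-2q-1)}{(q+1)^2},\qquad\frac{\psi\bigl(m(m+1)/2\bigr)}{m^2}=\frac{(m+1)(2q-3-m)}4 .$$
Both exceed $q$ when $q\ge7$ and $(q,m)\ne(7,8)$. By (1) and concavity, this is a contradiction.

There is no affine plane of order 6, so eight pairs $(q,m)$ remain.

**The pair $(3,2)$.** Here $\sigma\le s\le3$ and $s+\sigma\ge9/2$, so $s=t=3$. Let $C\in\mathcal F\setminus S$. By Lemma 1(a), $S$ consists of all circles through $P$ that meet $C$, namely two tangents in one pencil and a secant in the other. So $S$ determines the two points of $C$ in the residue at $P$. Only two circles contain these points, and one of them is the secant. Hence $t\le1$, a contradiction.

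**The other seven pairs.** We use (6), whose proof needs only $n\ge1$. If $m$ is odd, Lemma 1 forces $\tau=1$. Then Lemma 2 and (6) hold with $\varepsilon=0$, and we use that value. Substituting $t=qm-s$ and dividing by $h$ turns (6) into
$$g(s)+\sigma\le q, \tag{10}$$
with $g$ as in the table below. In particular $g(s)+s/m\le q$.

For $(q,m)=(5,6)$ we need the stronger bound $g(s)+s/3\le5$. The Möbius plane of order 5 is unique [6]. Its residue at $P$ is $\mathbb F_5^2$, and the circles missing $P$ have equations $\nu(z-z_0)=r\ne0$, where $\nu(a,b)=a^2+2b^2$. The six directions fall into two kinds, three of each, according as $\nu$ is a square or a non-square on them. The tangent at $z_0+(a,b)$ has direction $(2b,-a)$, and $\nu(2b,-a)=2r$. So all tangent lines of one circle are of the same kind.

Thus, if $A,B\in S$ are of different kinds, every $\tau_Q$ in (2) is zero, and (2) equals 88 rather than the bound 80 of Lemma 2. If $S$ has $s_+$ and $s_-$ members of the two kinds, we may therefore add $16s_+s_-$ to the left side of (5). Since
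$$20s\sigma+16s_+s_-\ge\tfrac{20}3(s_+^2+s_-^2)+16s_+s_-\ge\tfrac{20}3s^2,$$
inequality (10) also holds with $s/3$ in place of $\sigma$.

The last column of the table lists the integers $s$ with $\mu-q\le s\le m(m+1)/2$ that satisfy $g(s)+s/m\le q$, or the stronger bound in the row $(5,6)$.

| $(q,m)$ | $g(s)$ | $\mu$ | remaining $s$ |
|---|---|---|---|
| $(3,3)$ | $\dfrac{s(9-s)}{9+s}$ | $6$ | $3,4$ |
| $(4,3)$ | $\dfrac{3s(12-s)}{36+s}$ | $32/5$ | $3,4$ |
| $(4,5)$ | $\dfrac{s(20-s)}{28+s}$ | $48/5$ | $6,7$ |
| $(5,4)$ | $\dfrac{s(210-13s)}{3(80+s)}$ | $25/3$ | $4,5,6,7$ |
| $(5,5)$ | $\dfrac{8s(25-s)}{3(75+s)}$ | $10$ | $5,6$ |
| $(5,6)$ | $\dfrac{2s(20-s)}{70+s}$ | $35/3$ | $7$ |
| $(7,8)$ | $\dfrac{3s(581-13s)}{11(238+s)}$ | $63/4$ | $9,10,11$ |

With one exception, each listed value satisfies $g(s)+\mu-s>q$, which contradicts (10) because $\sigma\ge\mu-s$. The exception is $s=7$ in the row $(5,4)$. There seven circles lie in four pencils, so $7\sigma\ge4+4+4+1$. Then $g(7)+\sigma\ge\frac{833}{261}+\frac{13}7>5$, again contrary to (10). ∎

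## References

1. S. Adriaensen, Erdős–Ko–Rado theorems for ovoidal circle geometries and polynomials over finite fields, *Linear Algebra Appl.* 643 (2022), 1–38.
2. S. Adriaensen, Stability of Erdős–Ko–Rado theorems in circle geometries, *J. Combin. Des.* 30 (2022); arXiv:2201.06067.
3. S. Adriaensen, Intersection problems for linear codes and polynomials over finite fields, arXiv:2512.07547.
4. A. Aguglia, B. Csajbók and Zs. Weiner, Intersecting families of graphs of functions over a finite field, *Ars Math. Contemp.* 24, no. 1; arXiv:2201.08376.
5. A. Delandtsheer, Dimensional linear spaces, in *Handbook of Incidence Geometry*, North-Holland, 1995.
6. R. H. F. Denniston, Uniqueness of the inversive plane of order 5, *Manuscripta Math.* 8 (1973), 11–19.
7. M. Deza, Une propriété extrémale des plans projectifs finis dans une classe de codes équidistants, *Discrete Math.* 6 (1973), 343–352.
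8. S. M. Johnson, A new upper bound for error-correcting codes, *IRE Trans. Inform. Theory* 8 (1962), 203–207.
9. T. Kővári, V. T. Sós and P. Turán, On a problem of K. Zarankiewicz, *Colloq. Math.* 3 (1954), 50–57.
10. K. Meagher and P. Spiga, An Erdős–Ko–Rado theorem for the derangement graph of PGL(2,q) acting on the projective line, *J. Combin. Theory Ser. A* 118 (2011), 532–544.
11. B. Qvist, Some remarks concerning curves of the second degree in a finite plane, *Ann. Acad. Sci. Fennicae Ser. A I* 134 (1952).
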